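# A FUNCTIONAL CLT AROUND SMOLUCHOWSKI'S EQUATION FOR COALESCING RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

We consider coalescing simple random walks on $\mathbb Z^d$, $d\ge2$, started with one particle of unit mass at every site. We prove that the centred empirical measure of positions and masses, viewed as a process on the diffusive scale $N$, converges to a Gaussian process. The norming is of order $\sqrt{\log N}$ for $d=2$ and $N^{(d-2)/4}$ for $d\ge3$. The limit solves Smoluchowski's coagulation equation with diffusion, linearized at its self-similar solution and driven by the noise of jumps and collisions.

**1. Introduction and main result.** This paper concerns the fluctuations of positions and masses in a system of coalescing random walks on $\mathbb Z^d$, $d\ge2$. At time $0$ every site carries a particle of mass $1$. The particles perform independent simple random walks at rate one. A particle that jumps onto an occupied site merges with the occupant, and their masses add. Let $m_t(x)$ be the mass at $x$ at time $t$, with $m_t(x)=0$ if $x$ is vacant, and let $p_t=\mathbb P(m_t(0)>0)$.

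The first order behaviour is classical. Building on work of Sawyer [18], Bramson and Griffeath [4] proved that

$$p_t\sim\frac{\log t}{\pi t}\quad(d=2),\qquad p_t\sim\frac1{\gamma_dt}\quad(d\ge3),\tag{1.1}$$

where $\gamma_d$ is the escape probability of the walk. They also showed that $p_tm_t(0)$, conditioned to be positive, is asymptotically standard exponential.

For a large parameter $N$ put $p=p_N$ and $K=p_NN^{d/2}$. Thus $K$ is the mean number of particles in a box of side $\sqrt N$ at time $N$, and $K\to\infty$. Let $\mathcal T$ be the linear span of the functions $\varphi\otimes g$, where $\varphi\in C_c^\infty(\mathbb R^d)$ and $g$ has bounded variation on $(0,\infty)$. We always set $g(0)=0$. With $\varphi^N(x)=\varphi(x/\sqrt N)$, define

$$F_v^N(\varphi\otimes g)=\sum_{x\in\mathbb Z^d}\varphi^N(x)\,g\big(p\,m_{vN}(x)\big),\qquad v>0,\tag{1.2}$$

and extend this linearly to $\mathcal T$. Then $K^{-1}F^N_v(\varphi\otimes g)$ converges in probability to $\langle n_v,g\rangle\int\varphi$, where $n_v(dm)=v^{-2}e^{-m/v}dm$; see (2.4) and (3.5). This is the self-similar solution of Smoluchowski's equation with constant kernel,

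$$\frac d{dv}\langle n_v,g\rangle=\langle n_v\otimes n_v,\tilde g\rangle,\qquad\tilde g(m,m')=g(m+m')-g(m)-g(m').\tag{1.3}$$

We are interested in the next order, that is, in the processes

$$X^N_v(f)=K^{-1/2}\big(F_v^N(f)-\mathbb EF^N_v(f)\big),\qquad f\in\mathcal T.\tag{1.4}$$

Treating the collisions as if the particles were locally independent leads to the Langevin equation

$$dX_v(\varphi\otimes g)=X_v\Big(\tfrac1{2d}\Delta\varphi\otimes g+\varphi\otimes\mathcal L_vg\Big)dv+dW_v(\varphi\otimes g).\tag{1.5}$$

Here $\mathcal L_vg(m)=2\int\tilde g(m,m')\,n_v(dm')$, and $W$ is a continuous Gaussian martingale with

$$\frac d{dv}\big\langle W(\varphi\otimes g),W(\psi\otimes g')\big\rangle_v=\tfrac1d\langle\nabla\varphi,\nabla\psi\rangle\langle n_v,gg'\rangle+\langle\varphi,\psi\rangle\langle n_v\otimes n_v,\tilde g\,\tilde g'\rangle.\tag{1.6}$$

Equation (1.5) can be solved explicitly. For $\theta\in(0,\infty)$ let

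$$g_\theta(m)=1-e^{-\theta m},\qquad q_\theta(v)=\langle n_v,g_\theta\rangle=\frac\theta{1+\theta v}.$$

Then $\tilde g_\theta=-g_\theta\otimes g_\theta$, so $\mathcal L_vg_\theta=-2q_\theta(v)g_\theta$. Writing $S_v=e^{v\Delta/2d}$, the solution started from $0$ is

$$X_v(\varphi\otimes g_\theta)=\int_0^v\frac{q_\theta(v)^2}{q_\theta(r)^2}\,dW_r(S_{v-r}\varphi\otimes g_\theta).\tag{1.7}$$

The $g_\theta$ span a dense subspace of $L^2(n_v)$. We show in Section 3.3 that $g\mapsto X_v(\varphi\otimes g)$ is continuous in the norm of that space. This defines $X_v(f)$ for all $f\in\mathcal T$.

THEOREM 1.1. *Let $d\ge2$ and $f_1,\dots,f_k\in\mathcal T$. As $N\to\infty$, the processes $(X^N_v(f_1),\dots,X^N_v(f_k))_{v>0}$ converge in distribution in $D((0,\infty),\mathbb R^k)$ to $(X_v(f_1),\dots,X_v(f_k))_{v>0}$, which has a continuous version. For $v\le v'$,*

$$\operatorname{Cov}\big(X_v(\varphi\otimes g_\theta),X_{v'}(\psi\otimes g_\eta)\big)=q_\theta(v)^2q_\eta(v')^2\left[\frac{e(v)H(v)}{q_\theta(v)^2q_\eta(v)^2}-2\int_0^v\frac{H(r)\,dr}{q_\theta(r)q_\eta(r)}\right],\tag{1.8}$$

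*where $e(r)=\langle n_r,g_\theta g_\eta\rangle$ and $H(r)=\langle\varphi,S_{v+v'-2r}\psi\rangle$.*

The theorem covers, for instance, the particles whose rescaled mass lies in a given interval. The choice $g\equiv1$ forgets the masses. Letting $\theta,\eta\to\infty$ in (1.8) gives the covariance of the resulting density process:

$$\operatorname{Cov}\big(X_v(\varphi\otimes1),X_{v'}(\psi\otimes1)\big)=\frac{v}{v'^2}H(v)-\frac2{(vv')^2}\int_0^vr^2H(r)\,dr.\tag{1.9}$$

At $v=v'=1$ this has Fourier multiplier $1-2\int_0^1r^2e^{-(1-r)|k|^2/d}dr$, which equals $1/3$ at $k=0$. The same integral is the leading term in Lee's nonrigorous renormalization group computation for annihilating walks [13], equation (62).

The two terms of (1.8) have different origins. Looking backward from a final time, each site is the root of a family of ancestors. If these families were independent, we would obtain only the first term. But they compete for space, and an ancestor gained by one family is lost by another. This produces the second term.

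The proof follows this picture. A forward martingale decomposition of $X^N$ would require linearizing the collision rate up to an error $o(\sqrt K)$, which becomes more demanding as $d$ grows. We instead fix a time horizon and reveal the randomness backward in time. The competition then appears as the mutual bracket of the martingales attached to different families, and a law of large numbers for this bracket is enough.

REMARK 1.1. The centring in (1.4) is the exact mean, and we do not claim that it can be replaced by its leading term. The proof also uses that the jump rate does not depend on the mass, since this is what makes the backward picture Markovian.

Earlier work on the model in $d\ge2$ deals with densities, correlation functions and local limits. Arratia [1] proved a Poisson limit at the scale of the interparticle distance, as well as negative correlations, which bound the variance of a particle count by its mean. Van den Berg and Kesten [21] gave a rate equation approach to the density for $d\ge3$. Lukins, Tribe and Zaboronski [14] found the multi-point correlations for $d=2$. Hermon, Li, Yao and Zhang [9] extended (1.1) and Sawyer's theorem to other graphs. In $d=1$, central limit theorems for long windows are proved in [6, 7, 20]. We are not aware of a limit theorem for the fluctuation process of positions and masses in any $d\ge2$.

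For coagulation without space, the CLT around Smoluchowski's equation is due to Kolokoltsov [10]. For coagulating Brownian particles, the kinetic limit was derived by Hammond and Rezakhanlou [8]. Ranjbar and Rezakhanlou [17] proved Gaussian fluctuations for a planar model with fragmentation in equilibrium, and conjectured them out of equilibrium. Theorem 1.1 is the counterpart of that prediction for the lattice model. Unlike current nonequilibrium results for nonlinear exclusion processes [11], it has no upper restriction on $d$.

Some ingredients of the proof are borrowed. Martingales with a fixed horizon, combined with a law of large numbers for their brackets, are used for occupation times by Quastel, Jankowski and Sheriff [16] and by Birkner and Zähle [2]. Corollary 2.5 extends the correlation inequality of [1], and its part (c) is a Newman-type bound [15]. Averaging over a short time interval to extract the effective collision rate goes back to [5, 21].

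Section 2 collects estimates on random walks and clusters, and introduces the families. Section 3 treats the finite-dimensional distributions. Tightness is proved in Section 4.

**2. Preliminaries.** Constants $C$ may depend on $d$, on the test functions and on fixed macroscopic times, but never on $N$. Limits refer to $N\to\infty$ unless stated otherwise.

2.1. *Random walk estimates.* Let $a(y,z)=1/2d$ for neighbours $y,z$, and let $a_t$ be the transition kernel of the walk. For each ordered pair $(y,z)$, draw arrows $y\to z$ at the times of a Poisson process of rate $a(y,z)$. Let $\Phi_{s,t}(y)$ be the position at time $t$ of the path that starts from $y$ at time $s$ and follows the arrows. Put

$$\zeta_{s,t}(A)=\{y:\Phi_{s,t}(y)\in A\},\qquad m_t(A)=|\zeta_{0,t}(A)|,\qquad\zeta_t=\zeta_{0,t}(0).$$

Let $\mathcal G_s$ be generated by the arrows after time $s$. As $s$ decreases, $\zeta_{s,t}(A)$ is a voter model and $|\zeta_{s,t}(A)|$ is a martingale. If $(Y_y)$ is a nonnegative translation covariant function of the arrows, then shifting by $-y$ gives

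$$\sum_y\mathbb E[Y_y;\Phi_{s,t}(y)\in A]=|A|\,\mathbb EY_0.\tag{2.1}$$

Let $\varrho_t(x)=\mathbb P(\Phi_{0,t}(0)=\Phi_{0,t}(x))$, and let $\gamma(t)=1-\varrho_t(x)$ for a neighbour $x$ of $0$. The following facts are standard [12].

- For $d\ge3$, $\gamma(t)\to\gamma_d$ and $\varrho_t(x)\le C(1+|x|)^{2-d}$.
- For $d=2$, $\gamma(t)\sim\pi/\log t$, and $\varrho_t(x)\le C(1+\log^+(t/|x|^2))/\log t$ for $t\ge2$, $x\ne0$.

We fix the notation

$$\gamma=\gamma(N),\qquad u=N/(\log N)^4.$$

Then $\gamma(u)\sim\gamma\sim\gamma(vN)$ for each $v>0$. Uniformly in $t\le CN$,

$$\sup_{|x|>\sqrt u}\varrho_t(x)\to0,\qquad\sum_{|x|\le2\sqrt u}\varrho_t(x)\le Cu.\tag{2.2}$$

Translation invariance and time reversal of a pair of walks give

$$\mathbb E|\zeta_t|^2=\sum_x\varrho_t(x)=1+2\int_0^t\gamma(s)\,ds,\qquad\operatorname{Cov}(m_t(x),m_t(x'))=-\varrho_t(x-x')\quad(x\neq x').\tag{2.3}$$

Define $\kappa_t(0)=0$ and, for $x\neq0$,

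$$\kappa_t(x)=\sum_za(0,z)\,\mathbb P\big(\Phi_{0,t}(z)-\Phi_{0,t}(0)=x\big).$$

This is the evolution of $\kappa_0=a(0,\cdot)$ under a rate two walk killed at $0$. Its total mass is $\gamma(t)$.

LEMMA 2.1. *If $h=\delta N$ with $\delta>0$ fixed, then $\|\kappa_h-\gamma\,a_{2h}(0,\cdot)\|_1=o(\gamma)$.*

PROOF. We have $\kappa_h\le\kappa_u*a_{2(h-u)}$, and the total masses of the two sides differ by $\gamma(u)-\gamma(h)=o(\gamma)$. By Chebyshev's inequality, $\kappa_u$ gives mass $O((\log N)^{-3})=o(\gamma)$ to $\{|x|^2>N/\log N\}$. For the other $x$, the local CLT gives $\|a_{2(h-u)}(x,\cdot)-a_{2h}(0,\cdot)\|_1\to0$ uniformly. $\square$

LEMMA 2.2. *Let $D$ be finite. Let $\Theta:\mathbb Z^d\times\mathbb Z^d\to[-1,1]$ vanish on the diagonal and outside $D\times\mathbb Z^d$. Then $Q=\sum_{y,z}\kappa_s(z-y)\Theta(\Phi_{0,t}(y),\Phi_{0,t}(z))$ satisfies*

$$\mathbb EQ=\sum_{y,z}\kappa_{s+t}(z-y)\Theta(y,z),\qquad\operatorname{Var}Q\le8\gamma(s)^2|D|\,\mathbb E|\zeta_t|^2.$$

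PROOF. The first formula follows from translation invariance and the Markov property of the difference walk.

For the second, consider the terms indexed by $(y,z)$ and $(y',z')$. Run the two pairs of walks independently. We obtain the coalescing system by modifying only the second pair, and only after a walk of one pair has met a walk of the other. Call the event of such a meeting $E$. The covariance of the two values of $\Theta$ is then at most $2\,\mathbb P(\Phi_{0,t}(y)\in D,\ E)$.

The event $E$ is a union of four events, each saying that two independent walks meet. Summing any one of them against $\kappa_s(z-y)\kappa_s(z'-y')$ gives $\gamma(s)^2|D|\sum_x\varrho_t(x)$, by the shift used in (2.1). Now apply (2.3). $\square$

2.2. *Known results on a single cluster.* We use the following results from the literature.

PROPOSITION 2.3. *Let $d\ge2$ and $t\to\infty$.*

(a) (Bramson and Griffeath [4]) *$t\gamma(t)p_t\to1$, and the law of $p_t|\zeta_t|$ given $\zeta_t\ne\varnothing$ converges to the standard exponential law.*

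(b) (Sawyer [18], together with (a)) *For each $k$, $\sup_tp_t^{k-1}\mathbb E|\zeta_t|^k<\infty$.*

(c) (Bramson, Cox and Le Gall [3]) *Given $\zeta_t\ne\varnothing$, the measure $p_t\sum_{y\in\zeta_t}\delta_{y/\sqrt t}$ converges in law to a super-Brownian cluster of age one. That is, for bounded continuous $f\ge0$,*

$$p_t^{-1}\,\mathbb E\Big[1-\exp\Big(-p_t\sum_{y\in\zeta_t}f(y/\sqrt t)\Big)\Big]\to U_f(1,0),$$

*where $\partial_vU_f=\frac1{2d}\Delta U_f-U_f^2$ and $U_f(0,\cdot)=f$.*

In particular, $p\gamma N\to1$. For $g$ bounded and almost everywhere continuous, and for each $k$, we obtain

$$p^{-1}\mathbb E\,g(p|\zeta_{vN}|)\to\langle n_v,g\rangle,\tag{2.4}$$

$$p^{k-1}\mathbb E|\zeta_t|^k\le C\qquad\text{for }t\le CN.\tag{2.5}$$

Apply (c) to $f=\lambda+\varepsilon\psi$, with $\lambda>0$ and $\psi$ bounded and continuous. The left side is concave in $\varepsilon$, so its derivative at $\varepsilon=0$ converges as well. The derivative of $U_f$ solves $\partial_vV=\frac1{2d}\Delta V-2q_\lambda V$ with $V(0,\cdot)=\psi$. After rescaling, this gives

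$$\mathbb E\Big[e^{-\lambda p|\zeta_{vN}|}\sum_{y\in\zeta_{vN}}\psi^N(y)\Big]\to(1+\lambda v)^{-2}S_v\psi(0).\tag{2.6}$$

2.3. *Families and their martingales.* Fix times $0<T_1\le\dots\le T_n=T$. For finite $I\subset\mathbb Z^d$ and $s\in[0,T]$, the *family* of $I$ down to time $s$ is the following record $\mathcal Z_s(I)$. For each time $t\in\{s\}\cup\{T_j:T_j\ge s\}$ it lists the sites $y\in\zeta_{t,T}(I)$, each labelled by its later positions $\Phi_{t,T_j}(y)$, $T_j\ge t$.

As $s$ decreases, $\mathcal Z_s(I)$ is a Markov jump process for the filtration $(\mathcal G_s)$. An arrow $y\to z$ erases $y$ from the current list, and then enters $y$ with the label of $z$ if $z$ is listed. At time $T_j$, each listed site adds itself to its label and the current list is stored. We order records by inclusion. This order is preserved when two records are driven by the same arrows.

An *$I$-functional* is a function $f$ of $\mathcal Z_0(I)$, bounded by a polynomial in the number of entries. Its martingale $M_s=\mathbb E[f\mid\mathcal G_s]$ is a function of $s$ and $\mathcal Z_s(I)$. If $f$ is increasing in the record, so is $M_s$. Let $D_{y,z}M_s$ be the jump of $M$ that an arrow $y\to z$ at time $s$ would cause, in the direction of decreasing time. Then

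$$\operatorname{Var}f=\mathbb E\langle M\rangle,\qquad\langle M\rangle=\int_0^T\sum_{y,z}a(y,z)|D_{y,z}M_s|^2ds.$$

LEMMA 2.4. *Let $f_1,\dots,f_k$ be complex functionals of pairwise disjoint sets $I_1,\dots,I_k$, with martingales $M^1,\dots,M^k$. Then*

$$\mathbb E\prod_iM^i_s=\prod_i\mathbb Ef_i+\int_s^T\mathbb E\sum_{i\ne j}\ \sum_{\substack{y\in\zeta_{t,T}(I_i)\\z\in\zeta_{t,T}(I_j)}}a(y,z)\,D_{y,z}M^i_t\,D_{y,z}M^j_t\prod_{l\ne i,j}M^l_t\;dt.\tag{2.7}$$

PROOF. The $M^i$ are martingales of finite variation that jump only at arrows. An arrow $y\to z$ changes at most two of the records, namely those listing $y$ and $z$. Hence the product rule leaves, besides a martingale, only the products of two simultaneous jumps. The integrand in (2.7) is their compensator. The list sizes are dominated by Yule processes, so all terms are integrable. $\square$

Let $M=(M^x)_{x\in\mathbb Z^d}$ be a collection of martingales of $\{x\}$-functionals, and put $\|M\|^2=\sum_x\operatorname{Var}M_0^x$. For two such collections define

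$$\mathfrak B_s(M,M')=\sum_{y,z:\,x(y)\ne x(z)}a(y,z)\,D_{y,z}M_s^{x(y)}\,D_{y,z}M_s'^{\,x(z)},\qquad x(y)=\Phi_{s,T}(y).$$

By the Cauchy–Schwarz inequality,

$$\mathbb E\int_0^T|\mathfrak B_s(M,M')|\,ds\le\|M\|\,\|M'\|.\tag{2.8}$$

This remains true with absolute values inside the sum. If $M=M'$, the right side can be halved, because the two factors contribute different terms to $\|M\|^2$.

COROLLARY 2.5. (a) *Increasing functionals of disjoint sets have nonpositive covariance. Hence increasing $\{x\}$-functionals $(f_x)_x$ are negatively associated. In particular, $k$ distinct sites are all occupied at time $t$ with probability at most $p_t^k$.*

(b) *Any real $\{x\}$-functionals $f_x$ satisfy $\operatorname{Var}\sum_xf_x\le2\sum_x\operatorname{Var}f_x$, for finite sums.*

(c) *If $\chi,\chi'$ have Lipschitz constants $L,L'$ and $A,A'$ are disjoint finite sets, then*

$$\big|\operatorname{Cov}\big(\chi(m_t(A)),\chi'(m_t(A'))\big)\big|\le LL'\sum_{x\in A,\,x'\in A'}\varrho_t(x-x').$$

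PROOF. An arrow between two families shrinks one and enlarges the other, so (2.7) with $k=2$ gives (a). By the same formula, the covariances in (b) add up to $2\,\mathbb E\int\mathfrak B_s(M,M)\,ds\le\|M\|^2$. For (c), apply (a) to the increasing functions $Lm\pm\chi(m)$ and $L'm\pm\chi'(m)$, add the resulting inequalities in pairs, and use (2.3). $\square$

Next we compute the effect of adding a site to a sparse set. Let $\mathcal N(A)$ be the number of pairs $(y,y')\in A^2$ with $|y-y'|\le2\sqrt u$, and put

$$\nabla^\theta_{s,y}(A)=\mathbb E\,g_\theta\big(pm_s(A\cup\{y\})\big)-\mathbb E\,g_\theta\big(pm_s(A\setminus\{y\})\big).$$

Since $\mathbb Em_s(y)=1$, we have $0\le\nabla^\theta_{s,y}\le\theta p$. Moreover $\mathbb E\mathcal N(\zeta_t)=\sum_{|x|\le2\sqrt u}\varrho_t(x)$. So (2.2), (2.5) and the Cauchy–Schwarz inequality give, for $t\le CN$,

$$p\,\mathbb E\big[|\zeta_t|\,\mathcal N(\zeta_t)^{1/2}\big]\le C(pu)^{1/2}=o(\gamma).\tag{2.9}$$

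LEMMA 2.6. *Fix $r,\theta>0$, and let $s=rN$ and $\lambda=q_\theta(r)$. There are $\varepsilon_N\to0$ such that, for all finite $A$ and all $y$, both*

$$\big|\mathbb E\,e^{-\theta pm_s(A\setminus\{y\})}-e^{-\lambda p|A|}\big|\qquad\text{and}\qquad\big|p^{-1}\nabla^\theta_{s,y}(A)-\lambda e^{-\lambda p|A|}\big|$$

*are at most $R(A):=\varepsilon_N(1+p|A|)+Cp\,\mathcal N(A)^{1/2}$.*

PROOF. Let $A'=A\setminus\{y\}$ and $\bar g=\mathbb Eg_\theta(pm_s(0))$. By (2.4), $\bar g=p(\lambda+o(1))$. Split off the points of $A'$ one at a time, using Corollary 2.5(c) and (2.2). This gives

$$\big|\mathbb Ee^{-\theta pm_s(A')}-(1-\bar g)^{|A'|}\big|\le Cp^2\mathcal N(A)+o(1)(p|A|)^2.$$

Also $(1-\bar g)^{|A'|}=e^{-\lambda p|A|}+o(1)(1+p|A|)$.

Next, $\nabla^\theta_{s,y}(A)=\mathbb E[e^{-\theta pm_s(A')}g_\theta(pm_s(y))]$. At most $\mathcal N(A)^{1/2}$ points of $A$ lie within distance $\sqrt u$ of $y$. So Corollary 2.5(c) and (2.2) give

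$$\big|\nabla^\theta_{s,y}(A)-\bar g\,\mathbb Ee^{-\theta pm_s(A')}\big|\le Cp^2\big(\mathcal N(A)^{1/2}+o(1)|A|\big).$$

The two quantities in the lemma are bounded, and $\min(1,b^2)\le b$ for $b\ge0$. This turns the quadratic error terms into the linear ones in $R(A)$. $\square$

**3. Finite-dimensional distributions.**

PROPOSITION 3.1. *The finite-dimensional distributions of $(X^N_v(f))_{v>0,\,f\in\mathcal T}$ converge to those of $X$, and (1.8) holds.*

We first consider exponential functions of the mass. Fix $0<v_1\le\dots\le v_n$, functions $\varphi_j\in C_c^\infty(\mathbb R^d)$ and numbers $\theta_j\in(0,\infty)$. Write $T_j=v_jN$, $T=T_n$, $g_j=g_{\theta_j}$ and $q_j=q_{\theta_j}$. By the Cramér–Wold device, we have to find the limit law of $\sum_jX^N_{v_j}(\varphi_j\otimes g_j)$. Let $B\subset\mathbb Z^d$ be a box with $|B|\le CN^{d/2}$ that contains the supports of all $\varphi^N_j$.

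3.1. *Comparison with independent families.* Let $\hat g_j(w)$ be the centred version of $g_j(pm_{T_j}(w))$. Then $\sum_jX^N_{v_j}(\varphi_j\otimes g_j)=K^{-1/2}\sum_xG_x$, where

$$G_x=\sum_j\sum_{w\in\zeta_{T_j,T}(x)}\varphi^N_j(w)\,\hat g_j(w)\tag{3.1}$$

is a centred $\{x\}$-functional. We claim that

$$\sum_x\mathbb E|G_x|^k\le CK,\qquad k=1,\dots,4.\tag{3.2}$$

Indeed, let $A=\zeta_{T_j,T}(x)$, which is independent of $m_{T_j}$. The $j$th summand of (3.1) is bounded by $C$ times the sum of $p|A\cap B|$ and the number of sites of $A\cap B$ occupied at time $T_j$. By Corollary 2.5(a), its $k$th absolute moment given $A$ is at most $Cp|A\cap B|(1+p|A|)^3$. Summing over $x$ and using (2.1) and (2.5) proves (3.2).

Let $M^x_s=\mathbb E[G_x\mid\mathcal G_s]$. The summands with $T_j<s$ contribute nothing, because $\hat g_j$ is centred and independent of the arrows after $T_j$. For $T_j>s$ we have $m_{T_j}(w)=m_s(\zeta_{s,T_j}(w))$.

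Write $A_j(y)=\zeta_{s,T_j}(\Phi_{s,T_j}(y))$. An arrow $y\to z$ between different families moves $y$ from $A_j(y)$ to $A_j(z)$. Therefore $-\mathfrak B_s(M,M)=\Gamma_s:=\sum_{j,l:\,T_j,T_l>s}\Gamma_s^{jl}$, with

$$\Gamma^{jl}_s=\sum_{y,z:\,x(y)\ne x(z)}a(y,z)\,\varphi_j^N(\Phi_{s,T_j}(y))\,\nabla^{\theta_j}_{s,y}(A_j(y))\;\varphi_l^N(\Phi_{s,T_l}(z))\,\nabla^{\theta_l}_{s,y}(A_l(z)).\tag{3.3}$$

The next two lemmas are proved in Sections 3.2 and 3.3.

LEMMA 3.2. *We have $\int_0^{v_n}\mathbb E|NK^{-1}\Gamma_{rN}-\beta(r)|\,dr\to0$, where*

$$\beta(r)=\sum_{j,l:\,v_j,v_l>r}\frac{q_j(v_j)^2q_l(v_l)^2}{q_j(r)q_l(r)}\,\langle\varphi_j,S_{v_j+v_l-2r}\varphi_l\rangle.$$

LEMMA 3.3. *We have $K^{-1}\sum_x\mathbb EG_x^2\to\sum_{j,l}c_{jl}$, where $c_{jl}=c_{lj}$ and, for $j\le l$,*

$$c_{jl}=\langle n_{v_j},g_jg_l\rangle\,\frac{q_l(v_l)^2}{q_l(v_j)^2}\,\langle\varphi_j,S_{v_l-v_j}\varphi_l\rangle.$$

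Granting these, put

$$U^x_s=\mathbb E\big[e^{iG_x/\sqrt K}\mid\mathcal G_s\big],\qquad P_s=\prod_xU^x_s,\qquad Z(r)=\mathbb EP_{rN}.$$

The product converges, since $\sum_x\mathbb E|1-U_s^x|<\infty$ by (3.2), and $|P_s|\le1$. The characteristic function that we want is $Z(0)$. On the other hand, $Z(v_n)=\prod_x\mathbb Ee^{iG_x/\sqrt K}$ corresponds to independent families. By (3.2), Lemma 3.3 and Lyapunov's theorem,

$$Z(v_n)\to\exp\Big(-\frac12\sum_{j,l}c_{jl}\Big).$$

Write $U^x=1+iK^{-1/2}M^x+V^x$. By (3.2),

$$\|U\|+K^{-1/2}\|M\|\le C,\qquad\|V\|\le CK^{-1/2}.$$

Apply (2.7) to finitely many of the $U^x$, and let their number tend to infinity. The bound (2.8) justifies the passage to the limit. We make two replacements in the resulting integral.

First, we restore the two missing factors in the product. This changes the product by at most $|1-U^{x(y)}_t|+|1-U^{x(z)}_t|$. By the Cauchy–Schwarz inequality, the total error is at most

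$$2\|U\|\Big(\sum_x\mathbb E\big[\sup_t|1-U_t^x|^2\,\langle U^x\rangle\big]\Big)^{1/2}\le C\Big(K^{-2}\sum_x\mathbb EG_x^4\Big)^{1/2}\le CK^{-1/2}.$$

The middle step uses the inequalities of Doob and Burkholder–Davis–Gundy in $L^4$.

Second, we replace $\mathfrak B_t(U,U)$ by $K^{-1}\Gamma_t$. The difference is $\mathfrak B_t(V,U)+iK^{-1/2}\mathfrak B_t(M,V)$, which contributes $O(K^{-1/2})$ by (2.8).

Lemma 3.2 now yields, uniformly in $r$,

$$Z(r)=Z(v_n)+\int_r^{v_n}\beta(r')Z(r')\,dr'+o(1).\tag{3.4}$$

Since $\beta$ is bounded, Gronwall's lemma gives

$$Z(0)\to\exp\Big(-\frac12\Big[\sum_{j,l}c_{jl}-2\int_0^{v_n}\beta(r)\,dr\Big]\Big).$$

The expression in square brackets is the quadratic form defined by (1.8). As the $\varphi_j$ may be multiplied by arbitrary constants, we obtain joint convergence to a centred Gaussian vector with covariance (1.8).

3.2. *The law of large numbers for the bracket.*

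PROOF OF LEMMA 3.2. By (2.1) and the bound $\nabla^\theta_{s,y}\le\theta p$, we have $\mathbb E|\Gamma_s|\le Cp^2|B|\gamma(T-s)$. Hence

$$NK^{-1}\mathbb E|\Gamma_{rN}|\le C\,\frac{\gamma((v_n-r)N)}{\gamma}\le C(v_n-r)^{-1/2}.$$

By dominated convergence, it suffices to treat a single term $\Gamma^{jl}_s$, with $s=rN$ and $0<r<\min(v_j,v_l)$ fixed. Since $K/N\sim p^2\gamma N^{d/2}$, we write $Q\approx Q'$ if $\mathbb E|Q-Q'|=o(\gamma N^{d/2})$.

Fix $0<\delta<(\min(v_j,v_l)-r)/2$, and put

$$h=\delta N,\qquad s'=s+u,\qquad s''=s+h,\qquad\lambda_j=q_j(r).$$

For $t\in\{s',s''\}$ define

$$\Psi^j_t(y)=\varphi_j^N(x)\,\lambda_je^{-\lambda_jp|\zeta_{t,T_j}(x)|}\quad\text{with }x=\Phi_{t,T_j}(y),\qquad\Theta_t(y,z)=\mathbf 1_{y\ne z}\,\Psi_t^j(y)\Psi_t^l(z).$$

The function $\Theta_t$ is bounded and $\mathcal G_t$-measurable. It vanishes unless $y\in\zeta_{t,T_j}(B)$, a set of mean size $|B|$.

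*Step 1: Freezing the weights at time $s'$.* We show that

$$p^{-2}\Gamma_s^{jl}\approx Q_1:=\sum_{y,z}a(y,z)\,\Theta_{s'}\big(\Phi_{s,s'}(y),\Phi_{s,s'}(z)\big).$$

In (3.3), replace the condition $x(y)\ne x(z)$ by $\Phi_{s,s'}(y)\ne\Phi_{s,s'}(z)$. By (2.1), this changes $p^{-2}\Gamma_s^{jl}$ by at most $C|B|(\gamma(u)-\gamma(T-s))=o(\gamma N^{d/2})$ in $L^1$.

Next we replace the two gradients, one at a time. The two cases are alike, because Lemma 2.6 is uniform in $y$ and $a$ is symmetric. Let $A=\zeta_{s,T_j}(0)$, $A'=\zeta_{s',T_j}(0)$ and

$$\mathcal E=\sum_{y\in A}\sum_za(y,z)\mathbf 1\{\Phi_{s,s'}(y)\ne\Phi_{s,s'}(z)\}.$$

By translation invariance and Lemma 2.6, the $L^1$ error is at most

$$C|B|\;\mathbb E\Big[\mathcal E\Big(\varepsilon_N(1+p|A'|)+p\,\mathcal N(A)^{1/2}+p\big||A|-|A'|\big|\Big)\Big].$$

We have $\mathcal E\le|A|$, and $\mathbb E[\mathcal E\mid\mathcal G_{s'}]=\gamma(u)|A'|$ by (2.1). So the first term in the expectation contributes $O(\varepsilon_N\gamma)$, by (2.5). The second contributes $o(\gamma)$, by (2.9). For the third, (2.3) gives $\mathbb E(|A|-|A'|)^2\le2u$, so it contributes at most $C(pu)^{1/2}=o(\gamma)$.

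*Step 2: Averaging over $[s,s']$.* Apply Lemma 2.2 conditionally on $\mathcal G_{s'}$. The conditional variance of $Q_1$ has mean at most $C|B|(1+u)=o(\gamma^2N^d)$. Hence

$$Q_1\approx Q_2:=\sum_{y,z}\kappa_u(z-y)\,\Theta_{s'}(y,z).$$

*Step 3: Averaging over $[s',s'']$.* We compare $Q_2$ with

$$Q_3:=\sum_{y,z}\kappa_u(z-y)\,\Theta_{s''}\big(\Phi_{s',s''}(y),\Phi_{s',s''}(z)\big).$$

The pairs that merge during $[s',s'']$ contribute at most $C|B|(\gamma(u)-\gamma(h))=o(\gamma N^{d/2})$ in $L^1$. For the other pairs only the exponential weights change. With $A''=\zeta_{s'',T_j}(0)$, the change in $\Psi^j$ costs at most

$$C\gamma(u)|B|\,p\,\mathbb E\big[|A'|\,\big||A'|-|A''|\big|\big]\le C\gamma|B|\,p^{1/2}\big(h\,\gamma(T_j-s'')\big)^{1/2}\le C\sqrt\delta\,\gamma N^{d/2}.$$

Here we used (2.3) and (2.5), and $C$ does not depend on $\delta$. The same bound holds for $\Psi^l$.

By Lemma 2.2, the conditional variance of $Q_3$ given $\mathcal G_{s''}$ has mean at most $C\gamma^2|B|/p\le C\gamma^2N^d/K$. Together with Lemma 2.1, this gives

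$$Q_3\approx\sum_{y,z}\kappa_h(z-y)\Theta_{s''}(y,z)\approx\gamma\sum_{y,z}a_{2h}(y,z)\Psi^j_{s''}(y)\Psi^l_{s''}(z)=\gamma\sum_{w\in\mathbb Z^d}Y^j_wY^l_w,$$

where $Y^j_w=\sum_ya_h(w,y)\Psi^j_{s''}(y)$.

*Step 4: Convergence of the local averages.* Grouping the sites $y$ according to their root $x$, we have

$$Y^j_w=\sum_{x\in B}\varphi_j^N(x)\,a_h\big(w,\zeta_{s'',T_j}(x)\big)\,\lambda_je^{-\lambda_jp|\zeta_{s'',T_j}(x)|}.$$

The term indexed by $x$ is at most $Ch^{-d/2}|\zeta_{s'',T_j}(x)|$ in absolute value. So Corollary 2.5(b) and (2.5) give

$$\operatorname{Var}Y_w^j\le C|B|h^{-d}/p\le C\delta^{-d}/K\to0.$$

By translation invariance,

$$\mathbb EY^j_w=\lambda_j\,\mathbb E\Big[e^{-\lambda_jp|A''|}\sum_{y\in A''}(a_h\varphi_j^N)(w-y)\Big].$$

Take $w=\lfloor\sqrt N\xi\rfloor$ with $\xi\in\mathbb R^d$. The CLT for the walk shows that $(a_h\varphi^N_j)(w-y)-S_\delta\varphi_j(\xi-y/\sqrt N)\to0$ uniformly in $y$. By (2.6), therefore,

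$$Y^j_{\lfloor\sqrt N\xi\rfloor}\to b_j^\delta\,S_{v_j-r}\varphi_j(\xi)\quad\text{in }L^2,\qquad b^\delta_j=\lambda_j\big(1+\lambda_j(v_j-r-\delta)\big)^{-2}.$$

The $Y^j_w$ are bounded, and $\mathbb E|Y^j_w|\le Ca_{T_j-s}(w,B)$. So the sites with $|w|>L\sqrt N$ are negligible as $L\to\infty$, uniformly in $N$. It follows that

$$N^{-d/2}\sum_wY_w^jY_w^l\to b_j^\delta b_l^\delta\,\langle\varphi_j,S_{v_j+v_l-2r}\varphi_l\rangle\quad\text{in }L^1.$$

As $\delta\to0$, the error in Step 3 disappears and $b_j^\delta\to q_j(v_j)^2/q_j(r)$. This proves the lemma. $\square$

3.3. *The covariance and general test functions.*

PROOF OF LEMMA 3.3. Fix $j\le l$ and let $s=T_j$. For a site $w$ and a deterministic finite set $A$, put

$$c(w,A)=\operatorname{Cov}\big(g_j(pm_s(w)),\,g_l(pm_s(A))\big).$$

Conditioning on $\mathcal G_s$ shows that the $(j,l)$ term of $\sum_x\mathbb EG_x^2$ equals

$$\sum_{w,w'}\varphi^N_j(w)\varphi_l^N(w')\,\mathbb E\big[c(w,\zeta_{s,T_l}(w'));\ \Phi_{s,T}(w)=\Phi_{T_l,T}(w')\big].$$

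If $w\in A$, write $1-g_l(pm_s(A))=e^{-\theta_lpm_s(w)}e^{-\theta_lpm_s(A\setminus\{w\})}$. Whether or not $w\in A$, Corollary 2.5(c) then gives

$$c(w,A)=\mathbf 1_{w\in A}\,c(w,\{w\})\,\mathbb Ee^{-\theta_lpm_s(A\setminus\{w\})}+O\Big(p^2\sum_{y\in A\setminus\{w\}}\varrho_s(y-w)\Big).$$

For fixed $w$, the sets $\zeta_{s,T_l}(w')$ that occur are disjoint, and their points merge with $w$ by time $T$. By (2.2), (2.3) and (2.5), the error terms therefore add up to at most

$$C|B|p^2\sum_y\varrho_T(y)\varrho_s(y)\le C|B|p^2\big(u+o(1)/p\big)=o(K).$$

In the main term $w\in\zeta_{s,T_l}(w')$, so the condition $\Phi_{s,T}(w)=\Phi_{T_l,T}(w')$ holds automatically. By (2.4), $c(w,\{w\})=p(\langle n_{v_j},g_jg_l\rangle+o(1))$. By Lemma 2.6, (2.5) and (2.9), we may replace $\mathbb Ee^{-\theta_lpm_s(A\setminus\{w\})}$ by $e^{-\lambda p|A|}$ with $\lambda=q_l(v_j)$, at a cost of $o(K)$.

Now (2.6) shows that the main term, divided by $K$, converges to

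$$\langle n_{v_j},g_jg_l\rangle\,\big(1+\lambda(v_l-v_j)\big)^{-2}\,\langle\varphi_j,S_{v_l-v_j}\varphi_l\rangle=c_{jl}.$$

When $v_j=v_l$, the set $A$ is a single point and this is immediate. $\square$

PROOF OF PROPOSITION 3.1. We first check that the process (1.7) has covariance (1.8). Note that

$$H'(r)=\tfrac1d\langle\nabla S_{v-r}\varphi,\nabla S_{v'-r}\psi\rangle,\qquad\langle n_r\otimes n_r,\tilde g_\theta\tilde g_\eta\rangle=e(r)^2.$$

By (1.6), the covariance of (1.7) is thus

$$q_\theta(v)^2q_\eta(v')^2\int_0^v\frac{eH'+e^2H}{(q_\theta q_\eta)^2}\,dr.$$

We have $e=q_\theta+q_\eta-q_{\theta+\eta}$ and $q_\theta'=-q_\theta^2$. Hence $e(0)=0$ and $e'=2q_\theta q_\eta-2(q_\theta+q_\eta)e+e^2$. It follows that

$$\frac{eH'+e^2H}{(q_\theta q_\eta)^2}=\Big(\frac{eH}{(q_\theta q_\eta)^2}\Big)'-\frac{2H}{q_\theta q_\eta},$$

and integration gives (1.8). Together with Section 3.1, this proves the proposition for $g$ in the span of the $g_\theta$.

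For any $g$ of bounded variation, Corollary 2.5(b) and (2.4) give

$$\limsup_{N\to\infty}\mathbb E\,X_v^N(\varphi\otimes g)^2\le2\|\varphi\|_2^2\,\langle n_v,g^2\rangle.\tag{3.5}$$

By Fatou's lemma, $X_v(\varphi\otimes g)$ obeys the same bound for $g$ in the span of the $g_\theta$.

This span is dense in $L^2(n_v)$. Indeed, a function $f$ orthogonal to all $g_\theta$ is orthogonal to their limit $1$, so the Laplace transform of $fn_v$ vanishes. Hence $X_v(\varphi\otimes\cdot)$ extends continuously to $L^2(n_v)$. Applying (3.5) to the approximation error extends the convergence to all of $\mathcal T$. $\square$

**4. Proof of Theorem 1.1.** By Proposition 3.1, it remains to show that $X^N(\varphi\otimes g)$ is tight on each compact interval $\mathcal I\subset(0,\infty)$, with continuous limit points. By linearity, we may assume that $\varphi\ge0$ and that $g\ge0$ is nondecreasing. We drop the test function from the notation. As before, $B$ is a box with $|B|\le CN^{d/2}$ containing the support of $\varphi^N$.

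We use Rosenthal's inequality for negatively associated variables, due to Shao [19]. If $Y_x$ are centred and negatively associated, then

$$\mathbb E\Big(\sum_xY_x\Big)^4\le C\Big[\Big(\sum_x\mathbb EY_x^2\Big)^2+\sum_x\mathbb EY_x^4\Big].$$

LEMMA 4.1. *For $v,v+\delta\in\mathcal I$ with $\delta>0$,*

$$|\mathbb EF^N_{v+\delta}-\mathbb EF_v^N|\le CK\delta^{3/4},\qquad\mathbb E(X^N_{v+\delta}-X^N_v)^4\le C\big(\delta^{3/2}+\delta^{3/4}/K\big).$$

PROOF. Let $T_1=vN$ and $T_2=(v+\delta)N$, and let $A_x=\zeta_{T_1,T_2}(x)$. Let $k_x$ be the number of sites of $A_x$ occupied at time $T_1$. By Corollary 2.5(a), with $(b)_i$ denoting a falling factorial,

$$\mathbb E[k_0^4;\,k_0\ge2]\le C\sum_{i=2}^4p^i\,\mathbb E(|\zeta_{\delta N}|)_i\le Cp\,\delta^{3/4}.\tag{4.1}$$

For $\delta N\ge1$, the last step follows from Proposition 2.3(b) and the bound $p/p_{\delta N}\le C\delta^{3/4}$, a consequence of (1.1). For $\delta N<1$, comparison with a Yule process gives $\mathbb E(|\zeta_{\delta N}|)_i\le C\delta N$, while $pN\le C\log N\le C\delta^{-1/4}$.

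Put $g_w=g(pm_{T_1}(w))$. If $k_x\le1$, then $g(pm_{T_2}(x))=\sum_{w\in A_x}g_w$. Hence

$$F^N_{v+\delta}-F^N_v=\sum_x\big(J^1_x-J^2_x+J^+_x-J^-_x\big),$$

where

$$J^1_x=\varphi^N(x)\mathbf 1_{k_x\ge2}\,g(pm_{T_2}(x)),\qquad J_x^2=\varphi^N(x)\mathbf 1_{k_x\ge2}\sum_{w\in A_x}g_w,$$

$$J^\pm_x=\sum_{w\in A_x}\big(\varphi^N(x)-\varphi^N(w)\big)_\pm\,g_w.$$

All four are increasing $\{x\}$-functionals. By (4.1), $\sum_x\mathbb E(J^i_x)^k\le CK\delta^{3/4}$ for $i=1,2$ and $k=1,2,4$. The sum $\sum_x(J^+_x-J_x^-)$ has mean zero, because $a_{\delta N}$ is doubly stochastic. This proves the first claim.

Now consider $\sum_x\mathbb E(J^\pm_x)^k$ for $k=2,4$. The events $\{k_x=1\}$ contribute at most

$$Cp\sum_w\mathbb E\big(\varphi^N(\Phi_{T_1,T_2}(w))-\varphi^N(w)\big)^2\le CK\delta.$$

On $\{k_x\ge2\}$, let $k_x^B$ count the occupied sites of $A_x\cap B$. Then $(J_x^\pm)^k\le Ck_x^3(\mathbf 1_B(x)k_x+k_x^B)$. By translation invariance and (4.1), these events contribute at most $CK\delta^{3/4}$.

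By Corollary 2.5(a), Shao's inequality applies to each of the four centred sums. It extends to infinite sums by Fatou's lemma. This gives the second claim. $\square$

Divide $\mathcal I$ into $O(K)$ cells with lengths between $1/K$ and $2/K$. Let $\bar X^N$ be the linear interpolation of $X^N$ between their endpoints. For $\delta\ge1/K$, the fourth moment bound in Lemma 4.1 is at most $C\delta^{3/2}$. Therefore

$$\mathbb E(\bar X^N_{v'}-\bar X^N_v)^4\le C|v'-v|^{3/2}\qquad\text{for all }v,v'\in\mathcal I.$$

By Kolmogorov's criterion and (3.5), the processes $\bar X^N$ are tight in $C(\mathcal I)$. The following lemma completes the proof of Theorem 1.1.

LEMMA 4.2. *The largest oscillation of $X^N$ over a cell tends to $0$ in probability.*

PROOF. By Lemma 4.1, $\mathbb EF^N$ varies by $O(K^{1/4})$ within a cell. So we have to show that the oscillation of $F^N$ is $o(\sqrt K)$ in probability, uniformly over the cells.

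Suppose a particle of rescaled mass $m$ jumps from $y$ to $z$. Then $F^N$ changes by $(\varphi^N(z)-\varphi^N(y))g(m)$. If $z$ was occupied by a particle of rescaled mass $m'$, it changes in addition by $\varphi^N(z)\tilde g(m,m')$. Let $\Lambda^{\varphi,g}_v$ be the sum of the changes of the first kind up to time $vN$.

Let $O_v$ be the number of particles within distance one of $B$ at time $vN$. Corollary 2.5(a) gives $\mathbb EO_v^4\le CK^4$, so the integral of $O_v$ over a cell has fourth moment at most $C$.

Since $\varphi$ is smooth and the walk is symmetric, the drift of $\Lambda^{\varphi,g}$ in the variable $v$ is at most $CO_v$ in absolute value. Its martingale part has bounded jumps, and its predictable bracket grows at rate at most $CO_v$. By the Burkholder–Rosenthal inequality, the oscillation of $\Lambda^{\varphi,g}$ over a cell has fourth moment at most $C$. Its maximum over the $O(K)$ cells is thus $O(K^{1/4})$ in probability.

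The changes of the second kind in a cell add up to at most $C$ times the number of collisions in the support of $\varphi^N$ during that cell. Choose $0\le\chi\in C_c^\infty(\mathbb R^d)$ with $\chi\ge1$ on the support of $\varphi$. For the test function $\chi\otimes1$ we have $\tilde g\equiv-1$. So this number of collisions is bounded by the increment of $\Lambda^{\chi,1}-F^N(\chi\otimes1)$ over the cell.

The increments of $\Lambda^{\chi,1}$ and of $\mathbb EF^N(\chi\otimes1)$ are $O(K^{1/4})$ in probability, uniformly over the cells, as shown above. By Lemma 4.1, the fourth moments of the increments of $X^N(\chi\otimes1)$ over the cells add up to $O(K^{-1/2})$. Hence the largest of these increments tends to $0$ in probability, and the number of collisions is $o(\sqrt K)$ uniformly over the cells. $\square$

## REFERENCES

[1] Arratia, R. (1981). Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$. *Ann. Probab.* **9** 909–936.

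[2] Birkner, M. and Zähle, I. (2007). A functional CLT for the occupation time of a state-dependent branching random walk. *Ann. Probab.* **35** 2063–2090.

[3] Bramson, M., Cox, J. T. and Le Gall, J.-F. (2001). Super-Brownian limits of voter model clusters. *Ann. Probab.* **29** 1001–1032.

[4] Bramson, M. and Griffeath, D. (1980). Asymptotics for interacting particle systems on $\mathbb Z^d$. *Z. Wahrsch. Verw. Gebiete* **53** 183–196.

[5] Cox, J. T., Durrett, R. and Perkins, E. A. (2000). Rescaled voter models converge to super-Brownian motion. *Ann. Probab.* **28** 185–234.

[6] Dorogovtsev, A. A. and Glinyanaya, E. V. (2021). Gaussian structure in coalescing stochastic flows. arXiv:2108.08785.

[7] Glinyanaya, E. V. and Fomichov, V. V. (2017). The central limit theorem for the number of clusters of the Arratia flow. arXiv:1712.05098.

[8] Hammond, A. and Rezakhanlou, F. (2007). The kinetic limit of a system of coagulating Brownian particles. *Arch. Ration. Mech. Anal.* **185** 1–67.

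[9] Hermon, J., Li, S., Yao, D. and Zhang, L. (2021). Mean field behavior during the big bang regime for coalescing random walks. arXiv:2105.11585.

[10] Kolokoltsov, V. N. (2010). The central limit theorem for the Smoluchovski coagulation model. *Probab. Theory Related Fields* **146** 87–153.

[11] Landim, C. and Sethuraman, S. (2026). Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.

[12] Lawler, G. F. and Limic, V. (2010). *Random Walk: A Modern Introduction.* Cambridge Univ. Press.

[13] Lee, B. P. (1994). Renormalization group calculation for the reaction $kA\to\emptyset$. *J. Phys. A* **27** 2633–2652.

[14] Lukins, J., Tribe, R. and Zaboronski, O. (2017). Multi-point correlations for two dimensional coalescing random walks. arXiv:1707.06250.

[15] Newman, C. M. (1984). Asymptotic independence and limit theorems for positively and negatively dependent random variables. In *Inequalities in Statistics and Probability* 127–140. IMS, Hayward.

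[16] Quastel, J., Jankowski, H. and Sheriff, J. (2002). Central limit theorem for zero-range processes. *Methods Appl. Anal.* **9** 393–406.

[17] Ranjbar, M. and Rezakhanlou, F. (2010). Equilibrium fluctuations for a model of coagulating-fragmenting planar Brownian particles. *Comm. Math. Phys.* **296** 769–826.

[18] Sawyer, S. (1979). A limit theorem for patch sizes in a selectively-neutral migration model. *J. Appl. Probab.* **16** 482–495.

[19] Shao, Q.-M. (2000). A comparison theorem on moment inequalities between negatively associated and independent random variables. *J. Theoret. Probab.* **13** 343–356.

[20] Śniady, P. (2026). Pfaffian structure of basin walls for coalescing particles. arXiv:2602.22885.

[21] van den Berg, J. and Kesten, H. (2000). Asymptotic density in a coalescing random walk model. *Ann. Probab.* **28** 303–352.
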